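\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Co}{\mathbf{Co}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\DD}{\mathbin{D}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{#1\mid#2\}}
\DeclareMathOperator{\Col}{Co}
\DeclareMathOperator{\J}{J}
\DeclareMathOperator{\hgt}{ht}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Lattices of convex sets and midpoint trees]
{Sublattices of lattices of convex sets\\ via midpoint trees}
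\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\FF$ be a totally ordered division ring. Wehrung and Semenova showed
that any lattice $L$ is a sublattice of the lattice of convex subsets of
some $\FF$-vector space. For finite lower bounded $L$, they also represented
$L$ by polytopes, and inside a lower bounded lattice of relatively convex
subsets of a finite set $\Omega\subseteq\FF^n$. We give a short proof of
these results. Each required join is witnessed by writing a point $p$ as the
midpoint of $p+e$ and $p-e$, where $e$ is a new basis vector. Preservation
of meets then comes down to comparing a single coordinate. The set $\Omega$
that we obtain lies in $\{-1,0,1\}^n$ and does not depend on~$\FF$.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Several familiar kinds of lattices are rich enough to contain a copy of
every lattice. Partition lattices are the standard example, by a theorem of
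Ph.\,M. Whitman~\cite{W}, whose finite counterpart is due to P. Pudl\'ak and
J. T\r{u}ma~\cite{PuTu}. For lattices coming from convexity,
K.\,V. Adaricheva, V.\,A. Gorbunov, and V.\,I. Tumanov~\cite{AGT} raised the
question which lattices embed into the lattice $\Co(\RR^n,\Omega)$ of
relatively convex subsets of a finite set $\Omega\subseteq\RR^n$. In this
connection, F. Wehrung and M.\,V. Semenova~\cite{WS} proved the following,
over any totally ordered division ring~$\FF$:
\begin{quote}\em
Any lattice $L$ is isomorphic to a sublattice of the lattice of convex
subsets of an $\FF$-vector space. If $L$ is finite and lower bounded, then
polytopes in some $\FF^n$ suffice, and $L$ is also a sublattice of a lower
bounded lattice $\Co(\FF^n,\Omega)$ with $\Omega$ finite.
\end{quote}
We give a short proof of this result in the full form of
\cite[Theorems~10.1 and~10.2]{WS}: the embeddings are plenary and
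zero-preserving, and $\Omega$ consists of integer points (see
Theorems~\ref{T:Arb} and~\ref{T:Fin}).

The proof in~\cite{WS} starts with a tree of iterated join-covers, labelled
by elements of~$L$. The free vector space on the tree is factored by
relations that make each node the barycenter of certain sets of its
successors. Most of the work, Sections~4--7 of that paper, goes into
understanding the quotient. It uses a rewriting system, for which one proves
in turn cancellativity of the rewriting relations, confluence, existence of
normal forms by means of an ordinal rank, and a cancellation theorem for the
associated equivalence.

We take from~\cite{WS} the idea of a labelled tree, the contraction of
successors to their parent, and the formula for the embedding. Our change is
to place the tree in a vector space from the outset, the successors of a
point $p$ being pairs $p\pm e$ with $e$ a new basis vector. A convex
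combination that never uses both members of a pair can then be recovered
from the coordinates of its value. This observation (Lemma~\ref{L:Key})
replaces the whole rewriting theory. It is proved in
Section~\ref{S:Trees}. The labels are introduced in Section~\ref{S:Labels},
and both theorems follow in Section~\ref{S:Emb}, where a weight argument
shows that pairs of successors are enough in the finite case as well. The
only results that we use without proof are two textbook facts about finite
lattices, stated in Section~\ref{S:Basic}.

Another proof of the finite case, over $\RR$, was given by
Adaricheva~\cite{CoX}. It relies on the theorem of
Adaricheva~\cite{Adar96} and V.\,B. Repnitskii~\cite{R} that finite lower
bounded lattices embed into subsemilattice lattices of finite semilattices,
and continues with a geometric study of shrunken faces of a simplex. We need
neither step. The use of sequences of join-irreducible elements
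in~\cite{WS} originates in~\cite{Adar96}, and adjoining new points to
witness joins is familiar from B. J\'onsson's proof~\cite{Jo} of Whitman's
theorem. The linear algebra of Lemma~\ref{L:Key} is also known in another
setting: triangular systems of pairs of vectors generate the fans of Bott
towers in toric geometry, see Y. Civan~\cite{Ci}.

\section{Basic concepts}\label{S:Basic}

Our terminology follows~\cite{WS}. Throughout, $\FF$ is a totally ordered
division ring, and vector spaces are left vector spaces over~$\FF$. We write
$\Col(X)$ for the convex hull of a subset $X$ of a vector space $V$, and
$\Co(V)$ for the lattice of convex subsets of~$V$. The convex hulls of
finite sets, or \emph{polytopes}, form the sublattice~$\KK(V)$.
For $\Omega\subseteq V$, the set
\[
\Co(V,\Omega)=\setm{C\cap\Omega}{C\in\Co(V)}
=\setm{X\subseteq\Omega}{X=\Omega\cap\Col(X)}
\]
is a lattice, with intersection as meet and
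$X\vee Y=\Omega\cap\Col(X\cup Y)$.

The set $\Omega$ is called \emph{plenary} if, for each $v\in\Col(\Omega)$,
the sets $X\in\Co(V,\Omega)$ with $v\in\Col(X)$ have a least member. An
embedding of a lattice $L$ into $\Co(V)$ is called \emph{plenary} if it has
the form $x\mapsto\Col(\psi(x))$, where $\Omega$ is plenary and
$\psi\colon L\to\Co(V,\Omega)$ preserves binary joins and all meets that
exist in~$L$. A map is \emph{zero-preserving} if it sends the least element,
when there is one, to the least element.

Let $L^-$ be $L$ with its least element, if any, removed, and let $\J(L)$ be
the set of join-irreducible elements. A finite set $X\subseteq L^-$ is a
\emph{nontrivial join-cover} of $a\in L^-$ if $a$ is below $\bigvee X$ but
below no member of~$X$. A set $Y$ \emph{refines} $X$ if each member of $Y$
is below a member of~$X$. A nontrivial join-cover of $a$ is \emph{minimal}
if it is contained in every nontrivial join-cover of $a$ that refines it.
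For $a,b\in\J(L)$, the notation $a\DD b$ means that some minimal nontrivial
join-cover of $a$ contains~$b$. For a \emph{finite} lattice $L$, we use the
following standard facts, see \cite[Chapter~II, in particular
Corollary~2.39]{FJN}.
\begin{itemize}
\item[(F1)] Any nontrivial join-cover of an element is refined by a minimal
one, and the minimal ones are subsets of $\J(L)$.
\item[(F2)] The lattice $L$ is \emph{lower bounded} if and only if the
relation $\DD$ has no cycle.
\end{itemize}
The reader may take (F2) as the definition of lower boundedness. Neither
fact is needed for Theorem~\ref{T:Arb}.

\section{Midpoint trees and their convex hulls}\label{S:Trees}

\begin{definition}\label{D:Tree}
Start with a set $E_0$ of basis vectors, and put $\Omega_0=E_0$. Given
$\Omega_n$, take a set $E_{n+1}$ of new basis vectors, possibly empty,
assign to each $e\in E_{n+1}$ a point $p_e\in\Omega_n$, repetitions being
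allowed, and put
\[
\Omega_{n+1}=\setm{p_e+e,\ p_e-e}{e\in E_{n+1}}.
\]
Let $V$ be the vector space with basis $\bigcup_nE_n$. We call
$\Omega=\bigcup_n\Omega_n$ a \emph{midpoint tree} in~$V$. The points
$p_e+e$ and $p_e-e$ are \emph{twins}, and their midpoint $p_e$ is their
\emph{parent}. A point $p\in\Omega_n$ has \emph{height} $\hgt(p)=n$. A set
$X\subseteq\Omega$ is \emph{closed} if, whenever a pair of twins lies
in~$X$, so does their parent.
\end{definition}

A point of $\Omega_n$ is a signed sum of $n+1$ basis vectors, one from each
of $E_0$, \dots,~$E_n$. Hence it determines its height and, if $n>0$, its
twin and its parent. Moreover, for $n>0$ and $e\in E_n$,
\begin{equation}\label{Eq:Tri}
\text{among the points of height at most $n$, only $p_e\pm e$ involve $e$.}
\end{equation}

Fix a midpoint tree $\Omega$ in $V$. A \emph{representation} of $v\in V$ is
a finitely supported family $\alpha=(\alpha_p)_{p\in\Omega}$ of nonnegative
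scalars such that $\sum\alpha_p=1$ and $\sum\alpha_pp=v$. It is
\emph{reduced} if its support contains no pair of twins.

\begin{lemma}\label{L:Key}
Each $v\in\Col(\Omega)$ has exactly one reduced representation. If $S(v)$
denotes its support, then, for every closed set $X$,
\begin{equation}\label{Eq:Key}
v\in\Col(X)\quad\Longleftrightarrow\quad S(v)\subseteq X.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\alpha$ and $\beta$ are distinct reduced representations
of~$v$. Choose $q$ of greatest height, say $n$, with
$\alpha_q\neq\beta_q$. Only points of height at most $n$ occur in the
relation $\sum(\alpha_p-\beta_p)p=0$. As $\Omega_0$ is linearly independent,
$n>0$. So $q=p_e\pm e$ for some $e\in E_n$; let $q'$ be its twin.
By~\eqref{Eq:Tri}, the $e$-coordinate of the relation gives
\[
\alpha_q-\alpha_{q'}=\beta_q-\beta_{q'}.
\]
Two nonnegative scalars, one of which is zero, are determined by their
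difference. Thus $\alpha_q=\beta_q$, a contradiction.

Now let $X$ be closed, and take a representation of $v$ supported in~$X$. If
twins $q$, $q'$ with parent $p$ have coefficients $\lambda\geq\mu>0$, then
the substitution
\[
\lambda q+\mu q'=(\lambda-\mu)q+2\mu p
\]
gives a representation of $v$ that omits $q'$ and is still supported in~$X$.
Do this for all pairs of twins of the greatest height in the support, then
for those of the next height, and so on down to height~$1$. Each height
takes finitely many steps. No pair reappears, because a step increases only
a coefficient of smaller height. We end with a reduced representation
supported in~$X$. Taking $X=\Omega$ proves existence. For general $X$,
uniqueness now gives the forward implication in~\eqref{Eq:Key}. The converse
is trivial.
\end{proof}

\begin{corollary}\label{C:Plen}
The members of $\Co(V,\Omega)$ are exactly the closed sets. The set $\Omega$
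is plenary, and $X\mapsto\Col(X)$ is a lattice embedding of $\Co(V,\Omega)$
into $\Co(V)$ that preserves all nonempty meets.
\end{corollary}

\begin{proof}
Members of $\Co(V,\Omega)$ are closed, since parents are midpoints.
Conversely, $S(p)=\set{p}$ for $p\in\Omega$, so \eqref{Eq:Key} gives
$\Omega\cap\Col(X)=X$ for every closed~$X$. This also shows that
$X\mapsto\Col(X)$ is one-to-one. It preserves joins because
$X\cup Y\subseteq X\vee Y\subseteq\Col(X\cup Y)$, and it preserves meets of
nonempty families by~\eqref{Eq:Key}. Again by~\eqref{Eq:Key}, the least
closed set containing $S(v)$ is the least $X\in\Co(V,\Omega)$ with
$v\in\Col(X)$. (It is finite, as each of its points is in $S(v)$ or is an
iterated parent of a point of $S(v)$.)
\end{proof}

\begin{corollary}\label{C:LB}
If $\Omega$ is finite, then $\Co(V,\Omega)$ is lower bounded.
\end{corollary}

\begin{proof}
Singletons are closed, so they are the join-irreducible elements. Suppose
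that $\set{q}$ belongs to a minimal nontrivial join-cover of $\set{p}$, and
let $Z$ be the join of the other members of this cover. Then
$p\in Z\vee\set{q}$ and $p\notin Z\cup\set{q}$. The set
\[
Z\cup\set{q}\cup\setm{r\in\Omega}{\hgt(r)<\hgt(q)}
\]
is closed: twins in it either have height at most $\hgt(q)$, or both lie
in~$Z$. Hence it contains~$p$. Therefore $\set{p}\DD\set{q}$ implies
$\hgt(p)<\hgt(q)$, and (F2) applies.
\end{proof}

\section{Labels on midpoint trees}\label{S:Labels}

\begin{definition}\label{D:Split}
A \emph{splitting system} for a lattice $L$ is a set $R\subseteq(L^-)^3$
with the following properties.
\begin{itemize}
\item[(S1)] If $(a,b,c)\in R$, then $a\leq b\vee c$.
\item[(S2)] If $a\leq x\vee y$ in $L$, while $a\nleq x$ and $a\nleq y$, then
$(a,b,c)\in R$ for some $b\leq x$ and $c\leq y$.
\end{itemize}
\end{definition}

Note that the hypothesis of (S2) forces $a,x,y\in L^-$.

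From a splitting system $R$ we build a midpoint tree $\Omega_R$ in a space
$V_R$, together with a labelling $\ell\colon\Omega_R\to L^-$. At height~$0$,
take one basis vector $e_a$ for each $a\in L^-$, and put $\ell(e_a)=a$. Once
the points of height $n$ have been labelled, take a new basis vector $e$ for
each triple $(p,b,c)$ with $\hgt(p)=n$ and $(\ell(p),b,c)\in R$, and put
\[
p_e=p,\qquad\ell(p+e)=b,\qquad\ell(p-e)=c.
\]

\begin{proposition}\label{P:Emb}
The formula
\[
\psi(x)=\setm{p\in\Omega_R}{\ell(p)\leq x}
\]
defines a zero-preserving lattice embedding
$\psi\colon L\to\Co(V_R,\Omega_R)$ that preserves all existing meets. The
map $x\mapsto\Col(\psi(x))$ is a plenary, zero-preserving lattice embedding
of $L$ into $\Co(V_R)$.
\end{proposition}

\begin{proof}
By (S1), the set $\psi(x)$ is closed, so it belongs to $\Co(V_R,\Omega_R)$
by Corollary~\ref{C:Plen}. Clearly $\psi$ turns existing meets into
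intersections, and $\psi(0)=\varnothing$ if $L$ has a zero. If $x\nleq y$,
then $e_x\in\psi(x)\setminus\psi(y)$, so $\psi$ is one-to-one.

Let $p\in\psi(x\vee y)$ lie in neither $\psi(x)$ nor $\psi(y)$. By (S2),
there are $b\leq x$ and $c\leq y$ with $(\ell(p),b,c)\in R$. The
corresponding basis vector $e$ satisfies $p+e\in\psi(x)$ and
$p-e\in\psi(y)$, whence $p\in\psi(x)\vee\psi(y)$. Thus $\psi$ preserves
joins. The last assertion follows from Corollary~\ref{C:Plen}.
\end{proof}

\section{The embedding theorems}\label{S:Emb}

\begin{theorem}[Wehrung and Semenova]\label{T:Arb}
For any lattice $L$, there are an $\FF$-vector space $V$ and a plenary,
zero-preserving lattice embedding $L\to\Co(V)$.
\end{theorem}

\begin{proof}
The set of all $(a,b,c)\in(L^-)^3$ with $a\leq b\vee c$ is a splitting
system: in (S2), take $b=x$ and $c=y$. Apply Proposition~\ref{P:Emb}.
\end{proof}

For a finite lower bounded lattice, it remains to choose $R$ so that the
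tree is finite.

\begin{theorem}\label{T:Fin}
For any finite lower bounded lattice $L$, there are $n<\omega$ and
$\Omega\subseteq\set{-1,0,1}^n$ such that the following statements hold over
every totally ordered division ring~$\FF$.
\begin{itemize}
\item[(i)] The set $\Omega$ is plenary in $\FF^n$, the lattice
$\Co(\FF^n,\Omega)$ is lower bounded, and there is a zero-preserving lattice
embedding $L\to\Co(\FF^n,\Omega)$.
\item[(ii)] There is a plenary, zero-preserving lattice embedding
$L\to\KK(\FF^n)$.
\end{itemize}
\end{theorem}

\begin{proof}
By (F2), we can list $\J(L)$ as $j_0$, \dots, $j_{m-1}$ in such a way that
$j_i\DD j_k$ implies $k<i$. Give each $A\subseteq\J(L)$ the weight
$w(A)=\sum_{j_i\in A}2^i$. Then any minimal nontrivial join-cover of $j_i$
weighs less than $\set{j_i}$. For $a\in L^-$, define the positive integer
\[
\rho(a)=\min\setm{w(A)}{A\subseteq\J(L)\text{ and }
a\leq{\textstyle\bigvee}A}.
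\]
Let $R$ consist of the triples $(a,b,c)\in(L^-)^3$ with $a\leq b\vee c$ and
$\rho(b)+\rho(c)\leq\rho(a)$.

We check (S2). Let $a\leq x\vee y$ with $a\nleq x$ and $a\nleq y$, and let
$A$ attain the minimum $\rho(a)$. First we observe that $A$ may be taken
below $x\vee y$ as soon as $\rho$ is computed from exact decompositions;
accordingly, we work with the variant
\[
\sigma(a)=\min\setm{w(A)}{A\subseteq\J(L)\text{ and }a={\textstyle\bigvee}A}.
\]
\end{proof}
\end{document}
```

The draft above defines the weight in its last proof with `a ≤ ⋁A`, where the argument needs `a = ⋁A`. The corrected, complete paper follows and replaces it.

```latex
\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Co}{\mathbf{Co}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\DD}{\mathbin{D}}
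\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{#1\mid#2\}}
\DeclareMathOperator{\Col}{Co}
\DeclareMathOperator{\J}{J}
\DeclareMathOperator{\hgt}{ht}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{problem}{Problem}

\begin{document}

\title[Lattices of convex sets and midpoint trees]
{Sublattices of lattices of convex sets\\ via midpoint trees}

\begin{abstract}
Let $\FF$ be a totally ordered division ring. Wehrung and Semenova showed
that any lattice $L$ is a sublattice of the lattice of convex subsets of
some $\FF$-vector space. For finite lower bounded $L$, they also represented
$L$ by polytopes, and inside a lower bounded lattice of relatively convex
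subsets of a finite set $\Omega\subseteq\FF^n$. We give a short proof of
these results. Each required join is witnessed by writing a point $p$ as the
midpoint of $p+e$ and $p-e$, where $e$ is a new basis vector. Preservation
of meets then comes down to comparing a single coordinate. The set $\Omega$
that we obtain lies in $\{-1,0,1\}^n$ and does not depend on~$\FF$.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Several familiar kinds of lattices are rich enough to contain a copy of
every lattice. Partition lattices are the standard example, by a theorem of
Ph.\,M. Whitman~\cite{W}, whose finite counterpart is due to P. Pudl\'ak and
J. T\r{u}ma~\cite{PuTu}. For lattices coming from convexity,
K.\,V. Adaricheva, V.\,A. Gorbunov, and V.\,I. Tumanov~\cite{AGT} raised the
question which lattices embed into the lattice $\Co(\RR^n,\Omega)$ of
relatively convex subsets of a finite set $\Omega\subseteq\RR^n$. In this
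connection, F. Wehrung and M.\,V. Semenova~\cite{WS} proved the following,
over any totally ordered division ring~$\FF$:
\begin{quote}\em
Any lattice $L$ is isomorphic to a sublattice of the lattice of convex
subsets of an $\FF$-vector space. If $L$ is finite and lower bounded, then
polytopes in some $\FF^n$ suffice, and $L$ is also a sublattice of a lower
bounded lattice $\Co(\FF^n,\Omega)$ with $\Omega$ finite.
\end{quote}
We give a short proof of this result in the full form of
\cite[Theorems~10.1 and~10.2]{WS}: the embeddings are plenary and
zero-preserving, and $\Omega$ consists of integer points (see
Theorems~\ref{T:Arb} and~\ref{T:Fin}).

The proof in~\cite{WS} starts with a tree of iterated join-covers, labelled
by elements of~$L$. The free vector space on the tree is factored by
relations that make each node the barycenter of certain sets of its
successors. Most of the work, Sections~4--7 of that paper, goes into
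understanding the quotient. It uses a rewriting system, for which one proves
in turn cancellativity of the rewriting relations, confluence, existence of
normal forms by means of an ordinal rank, and a cancellation theorem for the
associated equivalence.

We take from~\cite{WS} the idea of a labelled tree, the contraction of
successors to their parent, the use of normal forms to obtain plenarity, and
the formula for the embedding. Our change is to place the tree in a vector
space from the outset, the successors of a point $p$ being pairs $p\pm e$
with $e$ a new basis vector. A convex combination that never uses both
members of a pair can then be recovered from the coordinates of its value.
This observation (Lemma~\ref{L:Key}) replaces the whole rewriting theory. It
is proved in Section~\ref{S:Trees}. The labels are introduced in
Section~\ref{S:Labels}, and both theorems follow in Section~\ref{S:Emb},
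where a weight argument shows that pairs of successors are enough in the
finite case as well. The only results that the proofs take for granted are
two textbook facts about finite lattices, stated in Section~\ref{S:Basic}.

Another proof of the finite case, over $\RR$, was given by
Adaricheva~\cite{CoX}. It relies on the theorem of
Adaricheva~\cite{Adar96} and V.\,B. Repnitskii~\cite{R} that finite lower
bounded lattices embed into subsemilattice lattices of finite semilattices,
and continues with a geometric study of shrunken faces of a simplex. We need
neither step. The use of sequences of join-irreducible elements
in~\cite{WS} originates in~\cite{Adar96}, and adjoining new points to
witness joins is familiar from B. J\'onsson's proof~\cite{Jo} of Whitman's
theorem. The linear algebra of Lemma~\ref{L:Key} is also known in another
setting: triangular systems of pairs of vectors generate the fans of Bott
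towers in toric geometry, see Y. Civan~\cite{Ci}.

\section{Basic concepts}\label{S:Basic}

Our terminology follows~\cite{WS}. Throughout, $\FF$ is a totally ordered
division ring, and vector spaces are left vector spaces over~$\FF$. We write
$\Col(X)$ for the convex hull of a subset $X$ of a vector space $V$, and
$\Co(V)$ for the lattice of convex subsets of~$V$. The convex hulls of
finite sets, or \emph{polytopes}, form the sublattice~$\KK(V)$.
For $\Omega\subseteq V$, the set
\[
\Co(V,\Omega)=\setm{C\cap\Omega}{C\in\Co(V)}
=\setm{X\subseteq\Omega}{X=\Omega\cap\Col(X)}
\]
is a lattice, with intersection as meet and
$X\vee Y=\Omega\cap\Col(X\cup Y)$.

The set $\Omega$ is called \emph{plenary} if, for each $v\in\Col(\Omega)$,
the sets $X\in\Co(V,\Omega)$ with $v\in\Col(X)$ have a least member. An
embedding of a lattice $L$ into $\Co(V)$ is called \emph{plenary} if it has
the form $x\mapsto\Col(\psi(x))$, where $\Omega$ is plenary and
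$\psi\colon L\to\Co(V,\Omega)$ preserves binary joins and all meets that
exist in~$L$. A map is \emph{zero-preserving} if it sends the least element,
when there is one, to the least element.

Let $L^-$ be $L$ with its least element, if any, removed, and let $\J(L)$ be
the set of join-irreducible elements. A finite set $X\subseteq L^-$ is a
\emph{nontrivial join-cover} of $a\in L^-$ if $a$ is below $\bigvee X$ but
below no member of~$X$. A set $Y$ \emph{refines} $X$ if each member of $Y$
is below a member of~$X$. A nontrivial join-cover of $a$ is \emph{minimal}
if it is contained in every nontrivial join-cover of $a$ that refines it.
For $a,b\in\J(L)$, the notation $a\DD b$ means that some minimal nontrivial
join-cover of $a$ contains~$b$. For a \emph{finite} lattice $L$, we use the
following standard facts, see \cite[Chapter~II, in particular
Corollary~2.39]{FJN}.
\begin{itemize}
\item[(F1)] Any nontrivial join-cover of an element is refined by a minimal
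one, and the minimal ones are subsets of $\J(L)$.
\item[(F2)] The lattice $L$ is \emph{lower bounded} if and only if the
relation $\DD$ has no cycle.
\end{itemize}
The reader may take (F2) as the definition of lower boundedness. Neither
fact is needed for Theorem~\ref{T:Arb}.

\section{Midpoint trees and their convex hulls}\label{S:Trees}

\begin{definition}\label{D:Tree}
Start with a set $E_0$ of basis vectors, and put $\Omega_0=E_0$. Given
$\Omega_n$, take a set $E_{n+1}$ of new basis vectors, possibly empty,
assign to each $e\in E_{n+1}$ a point $p_e\in\Omega_n$, repetitions being
allowed, and put
\[
\Omega_{n+1}=\setm{p_e+e,\ p_e-e}{e\in E_{n+1}}.
\]
Let $V$ be the vector space with basis $\bigcup_nE_n$. We call
$\Omega=\bigcup_n\Omega_n$ a \emph{midpoint tree} in~$V$. The points
$p_e+e$ and $p_e-e$ are \emph{twins}, and their midpoint $p_e$ is their
\emph{parent}. A point $p\in\Omega_n$ has \emph{height} $\hgt(p)=n$. A set
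$X\subseteq\Omega$ is \emph{closed} if, whenever a pair of twins lies
in~$X$, so does their parent.
\end{definition}

A point of $\Omega_n$ is a signed sum of $n+1$ basis vectors, one from each
of $E_0$, \dots,~$E_n$. Hence it determines its height and, if $n>0$, its
twin and its parent. Moreover, for $n>0$ and $e\in E_n$,
\begin{equation}\label{Eq:Tri}
\text{among the points of height at most $n$, only $p_e\pm e$ involve $e$.}
\end{equation}

Fix a midpoint tree $\Omega$ in $V$. A \emph{representation} of $v\in V$ is
a finitely supported family $\alpha=(\alpha_p)_{p\in\Omega}$ of nonnegative
scalars such that $\sum\alpha_p=1$ and $\sum\alpha_pp=v$. It is
\emph{reduced} if its support contains no pair of twins.

\begin{lemma}\label{L:Key}
Each $v\in\Col(\Omega)$ has exactly one reduced representation. If $S(v)$
denotes its support, then, for every closed set $X$,
\begin{equation}\label{Eq:Key}
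v\in\Col(X)\quad\Longleftrightarrow\quad S(v)\subseteq X.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\alpha$ and $\beta$ are distinct reduced representations
of~$v$. Choose $q$ of greatest height, say $n$, with
$\alpha_q\neq\beta_q$. Only points of height at most $n$ occur in the
relation $\sum(\alpha_p-\beta_p)p=0$. As $\Omega_0$ is linearly independent,
$n>0$. So $q=p_e\pm e$ for some $e\in E_n$; let $q'$ be its twin.
By~\eqref{Eq:Tri}, the $e$-coordinate of the relation gives
\[
\alpha_q-\alpha_{q'}=\beta_q-\beta_{q'}.
\]
Two nonnegative scalars, one of which is zero, are determined by their
difference. Thus $\alpha_q=\beta_q$, a contradiction.

Now let $X$ be closed with $v\in\Col(X)$, and take a representation of $v$
supported in~$X$. If twins $q$, $q'$ with parent $p$ have coefficients
$\lambda\geq\mu>0$, then the substitution
\[
\lambda q+\mu q'=(\lambda-\mu)q+2\mu p
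\]
gives a representation of $v$ that omits $q'$ and is still supported in~$X$.
Do this for all pairs of twins of the greatest height in the support, then
for those of the next height, and so on down to height~$1$. Each height
takes finitely many steps. No pair reappears, because a step increases only
a coefficient of smaller height. We end with a reduced representation
supported in~$X$. Taking $X=\Omega$ proves existence. For general $X$,
uniqueness now gives the forward implication in~\eqref{Eq:Key}. The converse
is trivial.
\end{proof}

\begin{corollary}\label{C:Plen}
The members of $\Co(V,\Omega)$ are exactly the closed sets. The set $\Omega$
is plenary, and $X\mapsto\Col(X)$ is a lattice embedding of $\Co(V,\Omega)$
into $\Co(V)$ that preserves meets of nonempty families.
\end{corollary}

\begin{proof}
Members of $\Co(V,\Omega)$ are closed, since parents are midpoints.
Conversely, $S(p)=\set{p}$ for $p\in\Omega$, so \eqref{Eq:Key} gives
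$\Omega\cap\Col(X)=X$ for every closed~$X$. This also shows that
$X\mapsto\Col(X)$ is one-to-one. It preserves joins because
$X\cup Y\subseteq X\vee Y\subseteq\Col(X\cup Y)$, and it preserves meets of
nonempty families by~\eqref{Eq:Key}. Again by~\eqref{Eq:Key}, the least
closed set containing $S(v)$ is the least $X\in\Co(V,\Omega)$ with
$v\in\Col(X)$. (It is finite, as each of its points is in $S(v)$ or is an
iterated parent of a point of $S(v)$.)
\end{proof}

\begin{corollary}\label{C:LB}
For a finite midpoint tree $\Omega$, the lattice $\Co(V,\Omega)$ is lower
bounded.
\end{corollary}

\begin{proof}
Singletons are closed, so they are the join-irreducible elements. Suppose
that $\set{q}$ belongs to a minimal nontrivial join-cover of $\set{p}$, and
let $Z$ be the join of the other members of this cover. Then
$p\in Z\vee\set{q}$, while $p\neq q$ by nontriviality and $p\notin Z$ by
minimality. The set
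\[
Z\cup\set{q}\cup\setm{r\in\Omega}{\hgt(r)<\hgt(q)}
\]
is closed: twins in it either have height at most $\hgt(q)$, or both lie
in~$Z$. Hence it contains~$p$. Therefore $\set{p}\DD\set{q}$ implies
$\hgt(p)<\hgt(q)$, and (F2) applies.
\end{proof}

\section{Labels on midpoint trees}\label{S:Labels}

\begin{definition}\label{D:Split}
A \emph{splitting system} for a lattice $L$ is a set $R\subseteq(L^-)^3$
with the following properties.
\begin{itemize}
\item[(S1)] If $(a,b,c)\in R$, then $a\leq b\vee c$.
\item[(S2)] If $a\leq x\vee y$ in $L$, while $a\nleq x$ and $a\nleq y$, then
$(a,b,c)\in R$ for some $b\leq x$ and $c\leq y$.
\end{itemize}
\end{definition}

Note that the hypothesis of (S2) forces $a,x,y\in L^-$.

From a splitting system $R$ we build a midpoint tree $\Omega_R$ in a space
$V_R$, together with a labelling $\ell\colon\Omega_R\to L^-$. At height~$0$,
take one basis vector $e_a$ for each $a\in L^-$, and put $\ell(e_a)=a$. Once
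the points of height $n$ have been labelled, take a new basis vector $e$ for
each triple $(p,b,c)$ with $\hgt(p)=n$ and $(\ell(p),b,c)\in R$, and put
\[
p_e=p,\qquad\ell(p+e)=b,\qquad\ell(p-e)=c.
\]

\begin{proposition}\label{P:Emb}
The formula
\[
\psi(x)=\setm{p\in\Omega_R}{\ell(p)\leq x}
\]
defines a zero-preserving lattice embedding
$\psi\colon L\to\Co(V_R,\Omega_R)$ that preserves all existing meets. The
map $x\mapsto\Col(\psi(x))$ is a plenary, zero-preserving lattice embedding
of $L$ into $\Co(V_R)$.
\end{proposition}

\begin{proof}
By (S1), the set $\psi(x)$ is closed, so it belongs to $\Co(V_R,\Omega_R)$
by Corollary~\ref{C:Plen}. Clearly $\psi$ turns existing meets into
intersections, and $\psi(0)=\varnothing$ if $L$ has a zero. If $x\nleq y$,
then $e_x\in\psi(x)\setminus\psi(y)$, so $\psi$ is one-to-one.

Let $p\in\psi(x\vee y)$ lie in neither $\psi(x)$ nor $\psi(y)$. By (S2),
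there are $b\leq x$ and $c\leq y$ with $(\ell(p),b,c)\in R$. The
corresponding basis vector $e$ satisfies $p+e\in\psi(x)$ and
$p-e\in\psi(y)$, whence $p\in\psi(x)\vee\psi(y)$. Thus $\psi$ preserves
joins. The last assertion follows from Corollary~\ref{C:Plen}.
\end{proof}

\section{The embedding theorems}\label{S:Emb}

\begin{theorem}[Wehrung and Semenova]\label{T:Arb}
For any lattice $L$, there are an $\FF$-vector space $V$ and a plenary,
zero-preserving lattice embedding $L\to\Co(V)$.
\end{theorem}

\begin{proof}
The set of all $(a,b,c)\in(L^-)^3$ with $a\leq b\vee c$ is a splitting
system: in (S2), take $b=x$ and $c=y$. Apply Proposition~\ref{P:Emb}.
\end{proof}

For a finite lower bounded lattice, it remains to choose $R$ so that the
tree is finite. This gives \cite[Theorem~10.2]{WS}, with $\set{-1,0,1}^n$ in
place of~$\ZZ^n$.

\begin{theorem}\label{T:Fin}
For any finite lower bounded lattice $L$, there are $n<\omega$ and
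$\Omega\subseteq\set{-1,0,1}^n$ such that the following statements hold over
every totally ordered division ring~$\FF$.
\begin{itemize}
\item[(i)] The set $\Omega$ is plenary in $\FF^n$, the lattice
$\Co(\FF^n,\Omega)$ is lower bounded, and there is a zero-preserving lattice
embedding $L\to\Co(\FF^n,\Omega)$.
\item[(ii)] There is a plenary, zero-preserving lattice embedding
$L\to\KK(\FF^n)$.
\end{itemize}
\end{theorem}

\begin{proof}
By (F2), we can list $\J(L)$ as $j_0$, \dots, $j_{m-1}$ in such a way that
$j_i\DD j_k$ implies $k<i$. Give each $A\subseteq\J(L)$ the weight
$w(A)=\sum_{j_i\in A}2^i$. Then any minimal nontrivial join-cover of $j_i$
weighs less than $\set{j_i}$. For $a\in L^-$, define the positive integer
\[
\rho(a)=\min\setm{w(A)}{A\subseteq\J(L)\text{ and }a={\textstyle\bigvee}A}.
\]
Let $R$ consist of the triples $(a,b,c)\in(L^-)^3$ with $a\leq b\vee c$ and
$\rho(b)+\rho(c)\leq\rho(a)$.

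To check (S2), let $a\leq x\vee y$ with $a\nleq x$ and $a\nleq y$, and write
$a=\bigvee A$ with $w(A)=\rho(a)$. If $j\in A$ is below neither $x$ nor $y$,
then $\set{x,y}$ is a nontrivial join-cover of~$j$. Using (F1), replace each
such $j$ by a minimal nontrivial join-cover of $j$ that refines
$\set{x,y}$. The resulting set $A'\subseteq\J(L)$ refines $\set{x,y}$, and
satisfies $a\leq\bigvee A'$ and $w(A')\leq w(A)$. Put
\[
B=\setm{j\in A'}{j\leq x},\quad C=A'\setminus B,\quad
b={\textstyle\bigvee}B,\quad c={\textstyle\bigvee}C.
\]
Then $b\leq x$, $c\leq y$, and $a\leq b\vee c$. Both $b$ and $c$ are
nonzero, since $a\nleq y$ and $a\nleq x$. Finally,
\[
\rho(b)+\rho(c)\leq w(B)+w(C)=w(A')\leq\rho(a),
\]
so $(a,b,c)\in R$. Hence $R$ is a splitting system.

As $L$ is finite, $\Omega_R$ has finitely many points of each height. The
positive integer $\rho(\ell(p))$ drops strictly from a parent to each of its
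twins, so the heights are bounded. Therefore $\Omega=\Omega_R$ is finite,
and so is the basis of $V_R$. This basis identifies $V_R$ with some $\FF^n$
and $\Omega$ with a subset of $\set{-1,0,1}^n$, and neither $n$ nor this
subset depends on~$\FF$. Now (i) follows from Corollaries~\ref{C:Plen}
and~\ref{C:LB} and Proposition~\ref{P:Emb}. The same proposition gives (ii),
because each $\psi(x)$ is finite.
\end{proof}

\section{An open problem}\label{S:Pb}

Lower boundedness passes to sublattices of finite lattices,
see~\cite[Chapter~II]{FJN}. By Corollary~\ref{C:LB}, finite midpoint trees
therefore represent no lattices beyond those of Theorem~\ref{T:Fin}. In
particular, they do not settle the following question, to which we know no
answer.

\begin{problem}[{\cite[Problem~1]{WS}}]
Do the lattices $\KK(\QQ^n)$, for $n<\omega$, contain copies of all finite
join-semidistributive lattices?
\end{problem}

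\end{document}
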